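\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{subcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{blank}[subsection]{}
\newtheorem{anitem}[subsubsection]{}

\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\F}{\bb F}
\newcommand{\C}{\bb C}
\newcommand{\Q}{\bb Q}
\newcommand{\PP}{\bb P}
\newcommand{\Qlb}{\overline{\bb Q}_{\ell}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pH}{{}^p\!\s H}
\newcommand{\Av}{\mathbf E}

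\begin{document}

\title{Independence of $\ell$ for the supports in the
Decomposition Theorem, without companions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a direct proof of Sun's theorem that the supports in the
Decomposition Theorem, and the local systems on them, are independent of
$\ell$. The proof stays within the theory of weights. It needs neither the
existence of companions, which rests on the Langlands correspondence, nor
Gabber's theorem on independence of $\ell$ for intermediate extensions,
which is reproved on the way.
\end{abstract}

\section{Introduction}

Let $f:X\to Y$ be a proper morphism between schemes of finite type over
$\ol\F_p$. For each prime $\ell\ne p$, the decomposition theorem \cite{BBD}
expresses $Rf_*\IC_X(\Qlb)$ as a sum of shifted intersection complexes of
irreducible local systems. Each of these local systems lives on a largest
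smooth locally closed subvariety of $Y$, called its support. Sun
\cite[Theorem 1.1]{Sun} compared the decompositions for different primes.

\begin{thm}\label{T-geom}
The set of supports occurring in $Rf_*\IC_X(\Qlb)$ is the same for all
$\ell\ne p$. On each support, the local systems obtained for the various
$\ell$ have models over one finite field which form a compatible system.
\end{thm}

This is a consequence of his main result \cite[Theorem 3.2]{Sun}, on proper
direct images of compatible systems of perverse sheaves. We reprove that
result in full as Theorem \ref{T-main}.

Sun's proof has two deep inputs besides the theory of weights. One is the
existence of companions, due to Drinfeld \cite{Dri} and built on the
Langlands correspondence of L.~Lafforgue \cite{Laf}, together with
complements by Deligne and Chin. The other is Gabber's theorem that
intermediate extension preserves compatibility, whose proofs in
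\cite{Fuj,Zh1} use de Jong's alterations. Zheng's construction of perverse
companions \cite{Zh2} relies on the same two inputs. We use neither. What we
need is contained in \cite{Del} and \cite{BBD}, apart from the
Zariski--Nagata purity theorem.

The idea is to replace a function $d$ on projective space by the character
sum $\widehat d(s)=\sum_x d(x)\chi(s(x))$, where $s$ is a homogeneous form.
An elementary count shows that if $d$ is nonzero at even one point, then
$\widehat d(s)\ne0$ for a positive proportion of the forms $s$. Two trace
functions are therefore equal as soon as their transforms agree at most
$s$, whichever primes $\ell$ they come from. For most $s$, the transform of
a perverse sheaf can be taken apart by looking only at its Frobenius
eigenvalues. Their absolute values separate the weights, which gives
Gabber's theorem. Their multiplicative relations separate the geometrically
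distinct constituents, which is what companions were needed for.

The tools have precedents. The transform is a projective version of sums
studied by Katz \cite{Katz}. Lemma \ref{L-mono} follows his method of
combining orthogonality, the fourth moment and Larsen's alternative; see
also \cite{FFK}. Wen \cite{Wen} has recently used the same transform to
reprove the decomposition theorem, and shows that it is generically exact,
fully faithful and preserves simple objects. We prove the properties we
need directly. Lemma \ref{L-count} combines the second moment method with an
inequality of Bonami's type \cite{Bon}. That most Frobenius elements have no
unexpected multiplicative relations among their eigenvalues is the theme of
Serre's Frobenius tori; see \cite{Chin,Kow}. The contribution of this note
is to use these tools to compare different primes $\ell$.

\begin{blank}
The following conventions are in force throughout.

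\begin{anitem}\label{N-weil}
Schemes are of finite type over $\F_q$, or over its algebraic closure $\F$,
and subschemes are reduced. As in \cite{Sun}, sheaves over $\F_q$ are Weil
sheaves. The \emph{twist} $K^{(b)}$ is obtained from $K$ by multiplying
Frobenius by the constant $b$. An irreducible lisse sheaf on a smooth scheme
has a twist with determinant of finite order, and this twist is an \'etale
sheaf \cite[1.3.4, 1.3.14]{Del}. All our complexes will thus be direct sums
of twists of mixed \'etale complexes, and the theory of weights applies to
them.
\end{anitem}

\begin{anitem}\label{N-trace}
Each coefficient field comes with an isomorphism $\iota:\Qlb\to\C$. For
$x\in X(\F_{q^n})$ put $t_K(x,n)=\iota\Tr(\Fr_x,K)$. We write $K\sim K'$,
and call $K$ and $K'$ \emph{compatible}, if $t_K=t_{K'}$. Here $K$ and $K'$
are complexes, or classes in Grothendieck groups, for possibly different
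pairs $(\ell,\iota)$. Equivalently, at every point they have the same
Frobenius eigenvalues, counted with signed multiplicities.
\end{anitem}

\begin{anitem}\label{N-supp}
A simple perverse sheaf has the form $\IC_{\ol Z}(L)=j_{!*}L[\dim Z]$, where
$Z$ is smooth, irreducible and locally closed, and $L$ is an irreducible
lisse sheaf on $Z$. We always take $Z$ to be the largest smooth open subset
of $\ol Z$ to which $L$ extends as a lisse sheaf. Following \cite{Sun}, we
call $Z$ the \emph{support} and $\ol Z$ the \emph{closed support}.
\end{anitem}

\begin{anitem}\label{N-weights}
We use these facts from \cite[5.1.14, 5.3.2, 5.3.4, 5.4.1]{BBD}. The
functors $f^*$ and $Rf_!$ preserve upper bounds on weights. Proper direct
images and intermediate extensions preserve purity. Simple mixed perverse
sheaves are pure. A complex $K$ has weights $\le w$ (resp.\ is pure of
weight $w$) if and only if each $\pH^nK$ has weights $\le w+n$ (resp.\ is
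pure of weight $w+n$). The class $[K]$ is an integral combination of simple
perverse sheaves, and $[K]_w$ denotes the sum of the terms of weight $w$.
\end{anitem}

\begin{anitem}\label{N-lisse}
Let $L,L_1,L_2$ be lisse sheaves, pure of weight $0$, on a smooth
geometrically connected scheme $U$. Then $L$ is geometrically semisimple,
and its geometric monodromy group has semisimple Lie algebra
\cite[3.4.1, 1.3.9]{Del}. The trace formula and \cite[3.3.4]{Del} give
\begin{equation}\label{E-orth}
q^{-n\dim U}\sum_{x\in U(\F_{q^n})}t_{L_1}(x,n)\ol{t_{L_2}(x,n)}
=\Tr\big(\Fr_q^n,(L_1\otimes L_2^\vee)_{\pi_1(U_\F)}\big)+O(q^{-n/2}).
\end{equation}
The eigenvalues on the right have absolute value $1$. So for $L_1=L_2=L$,
the $\limsup$ of the left side is $\dim\End_{\pi_1(U_\F)}(L)$.
\end{anitem}
\end{blank}

\section{Compatible perverse sheaves}

After recalling Sun's definitions, we introduce the transform and prove two
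propositions. The first separates compatible objects by weight, and the
second by geometric constituents.

Let $E\subset\C$ be a number field, and $I$ a set of pairs
$i=(\ell_i,\sigma_i)$, each consisting of a prime $\ell_i\ne p$ and an
embedding $\sigma_i:E\to\ol\Q_{\ell_i}$.

\begin{defn}[{\cite[Definition 2.1]{Sun}}]\label{D-comp}
For $i\in I$, let $K_i$ be a bounded $\ol\Q_{\ell_i}$-complex on an
$\F_q$-scheme $X$.

(i) The system $\{K_i\}$ is \emph{weakly $(E,I)$-compatible} if for all $n$
and $x\in X(\F_{q^n})$ there is $t\in E$ with $\Tr(\Fr_x,K_i)=\sigma_i(t)$
for all $i$.

(ii) A system of perverse sheaves $\{P_i\}$ is \emph{perverse
$(E,I)$-compatible} if its semisimplifications are finite sums
$P_i^{\rm ss}\simeq\bigoplus_\alpha\IC_{\ol Z_\alpha}(L^i_\alpha)$ of the
following kind. The $Z_\alpha$ do not depend on $i$, each
$\{L^i_\alpha\}_i$ is a weakly $(E,I)$-compatible system of semisimple lisse
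sheaves on $Z_\alpha$, and every simple summand of
$\IC_{\ol Z_\alpha}(L^i_\alpha)$ has support $Z_\alpha$.

(iii) The system $\{K_i\}$ is \emph{strongly perverse $(E,I)$-compatible} if
$\{\pH^nK_i\}$ is perverse $(E,I)$-compatible for every $n$.
\end{defn}

\begin{remark}\label{R-iota}
For each $i$, the isomorphisms $\iota:\ol\Q_{\ell_i}\to\C$ with
$\iota\sigma_i=\mathrm{id}_E$ form a torsor under $\mathrm{Aut}(\C/E)$, and
the fixed field of this group is $E$. Hence $\{K_i\}$ is weakly
$(E,I)$-compatible if and only if $t_{K_i}$ is the same for all such pairs
$(i,\iota)$. It is therefore enough to study the relation $\sim$;
rationality over $E$ will be automatic.
\end{remark}

\begin{blank}\label{transform}
\textbf{The transform.} Let $\chi:\F_q^\times\to\C^\times$ be a character of
order $m\ge4$. Let $\chi_n$ be its composite with the norm from $\F_{q^n}$,
with $\chi_n(0)=0$. Let $H$ be the affine space of forms of degree $D$ on
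$\PP=\PP^N$, where $D$ is a positive multiple of $m$, and put $h=\dim H$.
For a function $d$ on $\coprod_n\PP(\F_{q^n})$, set
\[
\widehat d(s,n)=\sum_{x\in\PP(\F_{q^n})}d(x,n)\,\chi_n(s(x)),
\qquad s\in H(\F_{q^n}).
\]
This makes sense because $m$ divides $D$. On the affine scheme
$\Omega=\{(x,s):s(x)\ne0\}\subset\PP\times H$, the cover $y^m=s(x)$ defines
a lisse sheaf $\s L$ of rank one with trace function $\chi_n(s(x))$. With
$\rho:\Omega\to\PP$ and $\pi:\Omega\to H$ the projections, put
\[
\Phi(K)=R\pi_!(\rho^*K\otimes\s L).
\]
The trace formula gives $t_{\Phi(K)}=\widehat{t_K}$, so $\Phi$ preserves
compatibility. It commutes with base change to $\F_{q^n}$, the character
$\chi$ being replaced by $\chi_n$.
\end{blank}

\begin{lemma}\label{L-perv}
If $P$ is perverse on $\PP$, then $\Phi(P)[h]$ is perverse. If moreover $P$
is pure of weight $w$, then so is $\Phi(P)$.
\end{lemma}

\begin{proof}
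Let $K=\rho^*P\otimes\s L$, so that $K[h]$ is perverse. Over the chart
$x_0=1$ of $\PP$, use $s(x)$ as a coordinate in place of the coefficient of
$x_0^D$ in $s$. The inclusion $\kappa:\Omega\to\PP\times H$ becomes
\[
\bb A^N\times\bb G_m\times\bb A^{h-1}\subset
\bb A^N\times\bb A^1\times\bb A^{h-1},
\]
and $K$ becomes $P\boxtimes\s L_\chi\boxtimes\Qlb$, where $\s L_\chi$ is the
Kummer sheaf. The other charts are similar. Since $\chi\ne1$, the K\"unneth
formula gives $\kappa_!K=R\kappa_*K$, and this complex is pure of weight $w$
if $P$ is. Its direct image under the proper map $\PP\times H\to H$ is
$\Phi(P)=R\pi_!K=R\pi_*K$, which proves purity. As $\pi$ is affine, $R\pi_*$
is right $t$-exact and $R\pi_!$ is left $t$-exact
\cite[4.1.1, 4.1.2]{BBD}, which proves perversity.
\end{proof}

So on a dense open subset $U\subset H$, the complex $\Phi(P)$ is a lisse
sheaf $V(P)$ in degree $0$. We always choose one $U$ for the finitely many
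perverse sheaves at hand. The functor $V$ is exact, and $V(P)$ is punctually
pure of weight $w$ if $P$ is pure of weight $w$.

The next lemma is the key to everything that follows.

\begin{lemma}\label{L-count}
Let $d_1,\dots,d_r$ be differences of trace functions on $\PP$. Suppose that
$d_j(\cdot,k_j)\not\equiv0$ for each $j$, and put $R=\sum k_j$.

\emph{(i)} For every $M\ge1$ there are infinitely many $n\equiv1\pmod M$
such that $d_j(\cdot,nk_j)\not\equiv0$ for all $j$.

\emph{(ii)} Suppose $m\ge4R$. For each such $n$, a proportion at least
$16^{-R}$ of the $s\in H(\F_{q^n})$ satisfy $\widehat d_j(s,nk_j)\ne0$ for
all $j$.
\end{lemma}

\begin{proof}
(i) Choose $x_j$ with $d_j(x_j,k_j)\ne0$. The function
$v\mapsto\prod_jd_j(x_j,(1+Mv)k_j)$ is a finite sum
$\sum c_\alpha\alpha^v$ with $\alpha\in\C^\times$, and it is nonzero at
$v=0$. By Vandermonde's determinant it cannot vanish for all large $v$.

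(ii) Choose $s\in H(\F_{q^n})$ uniformly at random, and write $\Av$ for the
mean. For a closed point $\xi$ of $\PP\otimes\F_{q^n}$, put
$z_\xi=\chi_{n\deg\xi}(s(\xi))$. This random variable vanishes with
probability at most $1/2$, and is otherwise uniform among the $m$-th roots
of unity. Forms of degree $D$ interpolate arbitrary values at $D+1$ distinct
geometric points. So the $z_\xi$ are independent as $\xi$ runs over any set
of total degree at most $4R\le D$.

Give $z_\xi$ the degree $\deg\xi$. In a monomial of degree at most $2R$, all
exponents are less than $m$. It follows that
\begin{equation}\label{E-mono}
\text{distinct monomials $\mu$ of degree $\le2R$ are orthogonal, and }
2^{-\deg\mu}\le\Av|\mu|^2\le1.
\end{equation}
Now
\[
\widehat d_j(s,nk_j)=\sum_{\deg\xi\,\mid\,k_j}
\deg\xi\cdot d_j(\xi,nk_j)\,z_\xi^{\,k_j/\deg\xi}
\]
is given by a nonzero homogeneous polynomial of degree $k_j$ in the $z_\xi$.
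The product $F=\sum c_\mu\mu$ of these polynomials is nonzero and
homogeneous of degree $R$. Put $c=\sum|c_\mu|^2>0$. A monomial of degree
$2R$ has at most $4^R$ divisors, so (\ref{E-mono}) and Cauchy--Schwarz give
\[
\Av|F|^2\ge2^{-R}c,\qquad
\Av|F|^4\le\sum_\nu\Big|\sum_{\mu\mu'=\nu}c_\mu c_{\mu'}\Big|^2\le4^Rc^2.
\]
By Cauchy--Schwarz again, $F\ne0$ with probability at least
$(\Av|F|^2)^2/\Av|F|^4\ge16^{-R}$.
\end{proof}

\begin{subcor}\label{C-zero}
Let $d$ be a difference of trace functions on $\PP$. If $\widehat d$
vanishes on a dense open subset $U\subset H$, then $d=0$. In particular,
$V(P)\ne0$ for every perverse sheaf $P\ne0$.
\end{subcor}

\begin{proof}
If $d\ne0$, extend the base field so that $d(\cdot,1)\not\equiv0$, and apply
the lemma with $r=R=1$. This is a contradiction, since the proportion of
$H(\F_{q^n})$ outside $U$ tends to $0$. For the last assertion, note that
$t_P\ne0$, because $P$ is a shifted nonzero lisse sheaf on some stratum.
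\end{proof}

The next proposition is known as a consequence of Gabber's theorem
\cite[Proposition 2.7]{Zh1}. Here the deduction goes the other way.

\begin{prop}\label{P-weight}
If $K\sim K'$ are mixed complexes on an $\F_q$-scheme $X$, then
$[K]_w\sim[K']_w$ for every $w$.
\end{prop}

\begin{proof}
The operation $[\,\cdot\,]_w$ commutes with open restriction, closed direct
image and extension of the base field. So we may assume that $X$ is affine,
and then, extending by zero, that $X=\PP$. Suppose that
$d=t_{[K]_w}-t_{[K']_w}$ is nonzero. By Lemma \ref{L-count} (i) we may
assume $q\ge5$, so that a character $\chi$ as in \ref{transform} exists.

Choose $U$ for all the simple perverse sheaves occurring in $[K]$ or $[K']$.
At $s\in U(\F_{q^n})$, the complexes $\Phi(K)$ and $\Phi(K')$ have the same
eigenvalues, with signed multiplicities. By Lemma \ref{L-perv}, those of
absolute value $q^{nw/2}$ are exactly the eigenvalues of $\Phi([K]_w)$, and
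likewise for $K'$. Thus $\widehat d$ vanishes on $U$, contradicting
Corollary \ref{C-zero}.
\end{proof}

\begin{subcor}[Gabber {\cite[Theorem 3]{Fuj}}]\label{C-gabber}
Let $j:Z\to X$ be an immersion, and let $P\sim P'$ be semisimple perverse
sheaves on $Z$, pure of weight $w$. Then $j_{!*}P\sim j_{!*}P'$.
\end{subcor}

\begin{proof}
The restriction of $j_{!*}P$ to $\ol Z-Z$ has weights $\le w$ and lies in
perverse degrees $\le-1$. Its perverse constituents therefore have weights
$<w$, and $[j_{!*}P]=[j_!P]_w$. The same holds for $P'$, and clearly
$j_!P\sim j_!P'$.
\end{proof}

\begin{blank}\label{blocks}
\textbf{Blocks.} A simple perverse sheaf over $\F_q$ splits over $\F$ into
simple ones, its \emph{geometric constituents}, whose isomorphism classes
form one Frobenius orbit. A \emph{block} of a semisimple perverse sheaf $P$
is the sum of all the simple summands of $P$ giving one such orbit. These
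summands have the same support, because lissity can be tested over $\F$ and
summand by summand. We call it the support of the block.
\end{blank}

\begin{lemma}\label{L-supp}
Compatible blocks have the same support.
\end{lemma}

\begin{proof}
Let $B=\IC_{\ol Z}(L)$ be a block with support $Z$. Its trace function
determines the Euler characteristic $r(x)$ of its stalk at each closed point
$x$, and $\ol Z$ is the closure of $\{r\ne0\}$. We claim that $Z$ is the
largest smooth open subset of $\ol Z$ on which $r$ is constant.

On $Z$ we have $r=(-1)^{\dim Z}\operatorname{rank}L$. Let $Z'\subset\ol Z$
be a smooth open subset not contained in $Z$. By the Zariski--Nagata purity
theorem, $L$ is ramified along some prime divisor of $Z'_\F$. At a general
point of this divisor, the stalk of $B$ is the space of inertia invariants
of $L$, placed in one degree. There $|r|<\operatorname{rank}L$. Since $Z'$
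also meets $Z$, the function $r$ is not constant on $Z'$.
\end{proof}

To recognize the blocks from the eigenvalues of the transform, we need its
monodromy. From now on we take $D=2m$.

\begin{lemma}\label{L-mono}
Let $P$ be a semisimple perverse sheaf on $\PP$, pure of weight $0$, with no
summand of finite support. Let $S$ run over the isomorphism classes of its
geometric constituents. Then each $V(S)$ has rank at least $2$, and the
geometric monodromy group $G$ of $V(P)$ has identity component
$\prod_S\SL(V(S))$.
\end{lemma}

\begin{proof}
We are free to extend the base field, so we may represent each class by a
summand $S=\IC_{\ol Z}(L)$ of $P$.

\emph{The image of $G$ in $\mathrm{GL}(V(S))$ is infinite.} Choose a
hyperplane $\lambda=0$ which meets $Z$ and does not contain it. Let $i$ be
its inclusion, and $j$ the inclusion of its affine complement. The perverse
sheaf $j_!j^*S$ maps onto the simple object $S$. The kernel $i_*i^*S[-1]$ is
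nonzero and has weights $\le-1$. Apply the transform for forms of degree
$m$. By exactness and Corollary \ref{C-zero}, for a general form $s$ of
degree $m$ the space
\[
H^0_c(\{\lambda s\ne0\}_\F,\ S\otimes\s L_\chi(s))
\]
has a Frobenius eigenvalue of negative weight. But this space is also the
stalk of $\s H^0\Phi(S)$ at the form $\lambda^ms$ of degree $2m$.

Since $\Phi(S)[h]$ is perverse, $\s H^0\Phi(S)$ has no local sections
supported on $H-U$. Its stalks thus embed in spaces of inertia invariants of
$V(S)$. So some element of the Weil group of $U$ has an eigenvalue on $V(S)$
of absolute value $\ne1$. If the geometric monodromy were finite, the powers
of the Frobenius at one point of $U$ would have finite index in the image of
the Weil group. As $V(S)$ is pure of weight $0$, no such eigenvalue could
exist.

\emph{The fourth moment.} On a stratum of $\ol Z$ of dimension $k<\dim Z$,
the stalks of $S$ lie in degrees $\le-k-1$, so that
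$|t_S(x,n)|^2=O(q^{-n(k+1)})$. A proper closed subset of $\ol Z$ therefore
contributes $O(q^{-n})$ to $\sum_x|t_S(x,n)|^2$. Let $T$ be one of our
summands, possibly $S$, and put $a=t_S(\cdot,n)$ and $b=t_T(\cdot,n)$. By
(\ref{E-orth}) and Cauchy--Schwarz, the sum
$\langle a,b\rangle=\sum_xa(x)\ol{b(x)}$ tends to $\delta_{ST}$ as
$n\to\infty$. Now (\ref{E-mono}), with $R=1$, gives
\[
\Av|\widehat a\,\widehat b|^2\le
\frac12\sum_{x,y}|a(x)b(y)+a(y)b(x)|^2
=\langle a,a\rangle\langle b,b\rangle+|\langle a,b\rangle|^2
\longrightarrow1+\delta_{ST}.
\]
Discard the forms outside $U$, and apply \ref{N-lisse} to
$V(S)\otimes V(T)$. We obtain
\[
\dim\Hom_G\big(\End V(S),\End V(T)\big)
=\dim\End_G\big(V(S)\otimes V(T)\big)\le1+\delta_{ST}.
\]

\emph{Conclusion.} Being semisimple, the Lie algebra of $G$ is a
$G$-submodule of $\bigoplus_S\mathfrak{sl}(V(S))$. By the first step, its
projection to each summand is nonzero. By the second, since
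$\End V(S)=\mathbf1\oplus\mathfrak{sl}(V(S))$, the summands are irreducible
and pairwise non-isomorphic. So the Lie algebra is the whole sum.
\end{proof}

We recall Deligne's equidistribution theorem
\cite[1.3.12, 3.5.3]{Del}; see also \cite[Chapter 9]{KS}. Monodromy groups
are viewed as complex groups through $\iota$.

\begin{thm}\label{T-equi}
Let $U$ be smooth and geometrically connected, of positive dimension. Let
$L$ be a direct sum of irreducible lisse sheaves on $U$, each pure of weight
$0$ with determinant of finite order. Then the geometric monodromy group $G$
of $L$ has finite index $M$ in the arithmetic one. Let $\s K$ be a maximal
compact subgroup of the latter. As $n\to\infty$ with $n\equiv1\pmod M$, the
semisimple parts of the $\Fr_s$, $s\in U(\F_{q^n})$, become equidistributed,
up to conjugacy, for Haar measure on the coset of $\s K\cap G$ in $\s K$ of
degree $1$.
\end{thm}

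Let $P\sim P'$ both be as in Lemma \ref{L-mono}. Let $B$ run over the blocks
of $P$, and $B'$ over those of $P'$. For $s\in U(\F_{q^n})$, write $p_B$ and
$p_{B'}$ for the characteristic polynomials of $\Fr_s$ on $V(B)$ and
$V(B')$. They are nonconstant, and $\prod p_B=\prod p_{B'}$. Call $s$
\emph{good} if the $p_B$ are pairwise coprime and the $p_{B'}$ are the same
polynomials in some order.

\begin{lemma}\label{L-good}
There is an $M$ such that the proportion of good $s\in U(\F_{q^n})$ tends to
$1$ as $n\to\infty$ with $n\equiv1\pmod M$.
\end{lemma}

\begin{proof}
Write $V(P)^{\rm ss}=\bigoplus L_j^{(c_j)}$, with $L_j$ irreducible,
$\det L_j$ of finite order and $|c_j|=1$. Apply Theorem \ref{T-equi} to
$\bigoplus L_j$, do the same for $P'$, and let $M$ be a common multiple of
the two indices.

Let $\s C$ be the compact space of tuples $((p_B),(p_{B'}))$ of monic
polynomials of the given degrees, with roots on the unit circle and with
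$\prod p_B=\prod p_{B'}$. By continuity of roots, the good tuples form an
open subset of $\s C$. Let $\nu_n$ be the distribution of the tuple attached
to a random $s\in U(\F_{q^n})$. By compactness and this openness, it
suffices to show that the good tuples have measure $1$ for every weak limit
$\nu$ of a subsequence of the $\nu_n$. We may assume that the $c_j^n$
converge along the subsequence, and likewise for $P'$.

By Theorem \ref{T-equi} and Lemma \ref{L-mono}, the $p_B$ are then
distributed under $\nu$ as the characteristic polynomials of $ug$ on the
$V(B)$. Here $u=(u_S)$ is Haar distributed in $\prod_S\SU(V(S))$, and $g$ is
drawn independently from a finite set of operators. Each $g$ normalizes
$\prod_S\SL(V(S))$. Like Frobenius, it permutes cyclically the geometric
isotypic components $V(S)\otimes W_S$ of each $V(B)$.

Fix $g$. For each block $B$, choose one geometric constituent $S=S_B$, and
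let $e=e_B$ be the length of its orbit. By Skolem--Noether, $g^e$ acts on
$V(S)\otimes W_S$ as $a_B\otimes b_B$, with $\det a_B=1$. So $(ug)^e$ acts
there as
\[
u_Sa'_B\otimes b_B,
\]
where $a'_B\in\SL(V(S))$ depends only on $g$ and on the components of $u$ at
the other members of the orbit. Let $\alpha_{B,1},\alpha_{B,2},\dots$ be the
eigenvalues of $u_Sa'_B$.

Let $\Gamma\subset\C^\times$ consist of all roots of elements of the group
generated by the eigenvalues of the finitely many operators $b_B$ and
$b_{B'}$, for all $g$. Then $\Gamma$ is countable, and $\C^\times/\Gamma$ is
a $\Q$-vector space, which we write additively. The image in it of the set
of roots of $p_B$ is
\[
\Sigma_B=\{v_{B,1},v_{B,2},\dots\},\qquad v_{B,k}=[\alpha_{B,k}]/e_B,
\qquad\textstyle\sum_kv_{B,k}=0.
\]

Almost surely, these sums span all the linear relations among the $v_{B,k}$.
Indeed, fix $\gamma\in\Gamma$ and integers $n_{B,k}$ which, for some $B$,
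are not independent of $k$. The condition that
$\prod\alpha_{B,k}^{n_{B,k}}=\gamma$ for some ordering of the eigenvalues
defines a proper closed subvariety of $\prod_B\SL(V(S_B))$. It meets every
translate of the connected, Zariski dense subgroup $\prod_B\SU(V(S_B))$ in a
null set. By Fubini the condition has probability $0$, and there are only
countably many such conditions.

Each sum has at least two terms. So almost surely the $v_{B,k}$ are
distinct, and \emph{the $\Sigma_B$ are exactly the minimal linearly
dependent subsets of their union}. The $p_B$ are then pairwise coprime, and
can be recovered from their product: map its roots to $\C^\times/\Gamma$,
and group them according to the minimal dependent subsets of the image.
Almost surely, the same rule recovers the $p_{B'}$ from the same product.
Thus $\nu$-almost every tuple is good.
\end{proof}

\begin{prop}\label{P-block}
Let $P\sim P'$ be semisimple perverse sheaves on an $\F_q$-scheme $X$, pure
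of the same weight. Then each block $B$ of $P$ is compatible with exactly
one block of $P'$.
\end{prop}

\begin{proof}
Suppose first that $X$ is affine. Pull back to $X\times\bb A^1$, shift by
$1$, twist to weight $0$, and take the intermediate extension along an
immersion into some $\PP$. These operations respect the decomposition into
blocks. They reflect compatibility, and they preserve it by Corollary
\ref{C-gabber}. So we may assume that $P$ and $P'$ are as in Lemma
\ref{L-mono}.

Let $B'_1,\dots,B'_r$ be the blocks of $P'$ that are \emph{not} compatible
with $B$. Put $d_j=t_B-t_{B'_j}$, choose $k_j$ with
$d_j(\cdot,k_j)\not\equiv0$, and let $R=\sum k_j$. An extension of $\F_q$
whose degree is $1$ modulo all the orbit lengths takes blocks to blocks. By
Lemma \ref{L-count} (i), we may make such an extension so that
$q-1\ge\max(4,4R)$ and still $d_j(\cdot,k_j)\not\equiv0$. Take $\chi$ of
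order $m=q-1$.

By Lemmas \ref{L-count} and \ref{L-good}, for some $n$ there is a good
$s\in U(\F_{q^n})$ with $\widehat d_j(s,nk_j)\ne0$ for all $j$. This number
is the difference between the $k_j$-th power sums of the roots of $p_B$ and
of $p_{B'_j}$, so $p_B\ne p_{B'_j}$. On the other hand, $B\sim B'$ implies
$p_B=p_{B'}$. Thus $B\sim B'$ if and only if $p_B=p_{B'}$. Since $s$ is
good, this happens for exactly one $B'$.

Now let $X$ be arbitrary, and let $\ol Z$ be the closed support of $B$. On
an open subset, the blocks of the restriction are the nonzero restrictions
of the blocks. So for each affine open subset meeting $\ol Z$, exactly one
block $B'$ of $P'$ is compatible with $B$ there. As $\ol Z$ is irreducible,
the intersection of two such open subsets contains a third. Hence $B'$ is
the same for all of them. By Lemma \ref{L-supp} its closed support is
$\ol Z$, which these open subsets cover. Therefore $B\sim B'$.
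\end{proof}

\section{The main result}

\begin{defn}
A complex is \emph{perverse semisimple} if it is a finite direct sum of
shifts of simple perverse sheaves.
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{Sun}}]\label{T-main}
Suppose that $f:X\to Y$ is a proper morphism of $\F_q$-schemes, and that the
$\s F_i$, $i\in I$, are perverse semisimple mixed complexes on $X$. If
$\{\s F_i\}$ is strongly perverse $(E,I)$-compatible, then so is
$\{Rf_*\s F_i\}$.
\end{thm}

\begin{proof}
We say ``compatible'' for ``weakly $(E,I)$-compatible''. By Remark
\ref{R-iota}, the results of Section 2 apply to this notion.

The conclusion is stable under shifts and finite direct sums. So we may
assume that $\s F_i=\IC_{\ol Z}(L_i)$, for a compatible system of semisimple
mixed lisse sheaves $L_i$ on $Z$. Each $L_i$ is the direct sum of its pure
parts. The parts of a given weight are compatible, as one sees by sorting
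eigenvalues by absolute value. We may therefore assume that all the $\s F_i$
are pure of one weight $w$.

The $\s F_i$ are compatible by Corollary \ref{C-gabber}. The complexes
$K_i=Rf_*\s F_i$ are then compatible by the trace formula, and they are pure
of weight $w$. Fix $n$ and put $P_i=(\pH^nK_i)^{\rm ss}$. By purity,
\[
[K_i]_{w+n}=(-1)^n[P_i],
\]
so the $P_i$ are compatible by Proposition \ref{P-weight}.

For a locally closed subset $Y_\alpha\subset Y$, let
$\IC_{\ol Y_\alpha}(L^i_\alpha)$ be the sum of the simple summands of $P_i$
with support $Y_\alpha$. It is a sum of blocks. For any two pairs
$(i,\iota)$, Proposition \ref{P-block}, applied in both directions, shows
that compatibility is a bijection between the blocks. By Lemma \ref{L-supp},
this bijection preserves supports. Hence the finitely many $Y_\alpha$ that
occur are the same for all $i$, and for each of them the
$\IC_{\ol Y_\alpha}(L^i_\alpha)$ are compatible. Restricting to $Y_\alpha$
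shows that the $L^i_\alpha$ are compatible. Thus
$P_i=\bigoplus_\alpha\IC_{\ol Y_\alpha}(L^i_\alpha)$ is a decomposition as
in Definition \ref{D-comp} (ii).
\end{proof}

It remains to deduce the statement over $\F$.

\begin{proof}[Proof of Theorem \ref{T-geom}]
Choose a model $f_0:X_0\to Y_0$ over a finite field $\F_q$. The sheaf
$\IC_{X_0}(\Qlb)$ is the sum of the intersection complexes of the constant
sheaves on the smooth loci of the irreducible components. So, directly from
the definitions, Theorem \ref{T-main} applies with $E=\Q$ and all
$\ell\ne p$.

Given two primes, enlarge $\F_q$ until, for both of them, all simple
constituents of the $\pH^nRf_{0*}\IC_{X_0}(\Qlb)$ remain simple over $\F$.
The supports over $\F$ are then the base changes of the supports over
$\F_q$, so they agree for the two primes. This proves the first assertion.

Now choose $\F_q$ so that each of these finitely many supports is defined
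over it. For any $\ell$, the geometric constituents of a simple constituent
are conjugate under Frobenius, and therefore share one support. So the
$Y_\alpha$ given by Theorem \ref{T-main} are models of the supports over
$\F$, and the compatible systems on them are models of the local systems in
the decomposition.
\end{proof}

\begin{remark}
(i) Blocks are needed only because the support in \ref{N-supp} records where
each irreducible local system ramifies. For closed supports, the argument
can stop at Corollary \ref{C-gabber}. Two compatible pure semisimple
perverse sheaves have the same maximal closed supports, and give compatible
local systems on a dense open subset of each. One removes the corresponding
intersection complexes and repeats.

(ii) Sun also derives a statement on connected monodromy groups, by quoting
\cite{Chin}, and indicates an extension to Artin stacks
\cite[Corollary 3.3, Remark 3.4]{Sun}. These complements to his main theorem
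are not treated here.
\end{remark}

\end{document}
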